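\documentclass[10pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}

\title{The stability constant for rectangle decomposable persistence modules is almost linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bjerkevik proved that $d_B\le (2n-1)d_I$ for rectangle decomposable $\R^n$-modules and asked whether the constant can be lowered. We determine the best constant up to a logarithmic factor: over every field it is at least $\lfloor n/(4\ln n)\rfloor$, where the previous lower bound was $3$. We also extend the stability theorem to smaller constants $c$, for which a fraction $e^{-O(n/c)}$ of any finite set of long rectangles can still be matched, and we show that the order of this exponent is optimal for $2\le c\le n/(12\ln n)$. The same examples give an almost linear lower bound for free modules. They disprove Bjerkevik's conjecture on constrained invertibility problems, and they show that $d_B/d_I$ is unbounded for upset decomposable modules with two parameters.
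\end{abstract}

\section{Introduction}

There are two standard ways to compare persistence modules that decompose into intervals. The \emph{interleaving distance} $d_I$ measures how far the modules are from being isomorphic, and the \emph{bottleneck distance} $d_B$ measures how far the intervals of one must be moved to obtain those of the other. With one parameter the two agree \cite{proximity,lesnick}. With several parameters one still has $d_I\le d_B$, and a stability theorem is an inequality in the other direction.

Bjerkevik \cite{bjerkevik} proved that $\delta$-interleaved rectangle decomposable $\R^n$-modules admit a $(2n-1)\delta$-matching, and that $(n-1)\delta$ suffices for free modules when $n\ge2$. This result and its method underlie the stability of multigraded Betti numbers \cite{betti} and of rank decompositions \cite{rank}. Write $C_n$ for the least constant such that $d_B\le C_nd_I$ for all rectangle decomposable $\R^n$-modules. Then $C_1=1$, an example in \cite{bjerkevik} gives $C_2=3$, and the case $n\ge3$ was left open there. To our knowledge the best bounds have remained $3\le C_n\le 2n-1$; see \cite{survey,intrinsic} for recent accounts. Ali and Needham \cite{intrinsic} have shown that, for finite barcodes, $d_B$ is the intrinsic metric induced by $d_I$, but this does not bound the ratio of the two.

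There was reason to hope that the dependence on $n$ could be removed. In \cite[Section 6]{stabilizing}, Bjerkevik conjectured that a universal constant exists for modules that decompose into upsets, a class that contains the free modules in all dimensions. He reformulated this as a statement about the zero patterns of a matrix and its inverse \cite[Conjecture 6.10]{stabilizing}. The survey \cite{survey} places that statement at the core of one of the main open questions in persistence.

Our main result, Theorem \ref{main}, shows that the constant has to grow almost linearly.

\begin{theorem*}
For every field and every $n\ge2$, there are $1$-interleaved $\R^n$-modules $M$ and $N$, each a finite direct sum of bounded rectangle modules, with $d_B(M,N)\ge\lfloor n/(4\ln n)\rfloor$. Hence
\[
\left\lfloor\frac{n}{4\ln n}\right\rfloor\le C_n\le 2n-1 .
\]
\end{theorem*}

For free modules we get the lower bound $\lfloor n/(8\ln n)\rfloor$ (Theorem \ref{free}). The conjecture is therefore false, both in its matrix form (Corollary \ref{CI}) and for upset decomposable modules over $\R^2$ (Theorem \ref{staircase}).

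Since small constants are impossible, we ask how much of the stability theorem survives for them. Theorem \ref{partial} gives an answer.

\begin{theorem*}
Let $M$ and $N$ be $\delta$-interleaved rectangle decomposable $\R^n$-modules, with $\delta>0$, and let $1\le c\le 2n-1$ be an integer. In any finite set of rectangles of $M$ whose sides are longer than $2c\delta$, a fraction at least
\[
\left(\frac{c-1}{c+1}\right)^{2n-1-c}
\]
can be matched with distinct rectangles of $N$ so that no endpoint moves by more than $c\delta$.
\end{theorem*}

For $c=2n-1$ the fraction is $1$, and we recover the inequality behind Bjerkevik's theorem. For $2\le c\le n/(12\ln n)$ our examples show that the best possible fraction is $e^{-\Theta(n/c)}$ (Theorem \ref{tradeoff}). We do not close the logarithmic gap for $C_n$ itself, and in particular we do not lower the bound $2n-1$ for full matchings. Section \ref{final} explains where the logarithm comes from.

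Several ingredients are borrowed. The proof of Theorem \ref{partial} is the triangular matrix argument of \cite{bjerkevik}, combined with a randomly shifted grid in the manner of Hochbaum and Maass \cite{shifting}. The counting in our examples is the rank argument used by Calderbank, Frankl, Graham, Li and Shepp \cite{sperner} and by Blokhuis \cite{blokhuis} for the Sperner capacity of the cyclic triangle. What we add is that the low rank factorization in that argument can be made to respect an $\R^n$-grading. We then complete it to an interleaving by a finite version of the Eilenberg swindle.

\section{Rectangles, interleavings, and matchings}

We follow the conventions of \cite{bjerkevik}. Fix a field $k$. An \emph{$\R^n$-module} $M$ is a functor from the poset $\R^n$ to finite dimensional vector spaces, with structure maps $\phi_M(p,p')$. A real number added to a vector is added to every coordinate. The shift $M(\epsilon)$ is given by $M(\epsilon)_p=M_{p+\epsilon}$. An \emph{$\epsilon$-interleaving} consists of morphisms $f\colon M\to N(\epsilon)$ and $g\colon N\to M(\epsilon)$ with
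\[
g_{p+\epsilon}f_p=\phi_M(p,p+2\epsilon),\qquad f_{p+\epsilon}g_p=\phi_N(p,p+2\epsilon)\qquad\text{for all }p.
\]
The infimum of the $\epsilon$ for which one exists is $d_I(M,N)$.

For an interval $I\subset\R^n$, the module $\I^I$ is $k$ on $I$ and zero elsewhere, with identity maps inside $I$. We have $\I^I(\epsilon)=\I^{I(\epsilon)}$ for $I(\epsilon)=I-\epsilon$. If $M\cong\bigoplus_{I\in B(M)}\I^I$, the multiset $B(M)$ is the \emph{barcode} of $M$; we treat repeated intervals as distinct elements. An \emph{$\epsilon$-matching} is a partial bijection between $B(M)$ and $B(N)$ such that matched intervals have $\epsilon$-interleaved modules, and no unmatched interval contains both $p$ and $p+2\epsilon$ for any $p$. The infimum of the $\epsilon$ for which one exists is $d_B(M,N)$.

A \emph{rectangle} is a product $I=I_1\times\dots\times I_n$ of nonempty real intervals. A \emph{free interval} is a set $\langle p\rangle=\{p'\mid p'\ge p\}$, and a \emph{staircase} is a nonempty finite union of free intervals in $\R^2$. The last two are examples of \emph{upsets}, that is, upward closed sets. A module is \emph{rectangle decomposable}, or \emph{free}, if its barcode consists of rectangles, or of free intervals.

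\begin{definition}
The \textbf{endpoint vector} of a rectangle $I$ is
\[
e(I)=(\inf I_1,\dots,\inf I_n,\sup I_1,\dots,\sup I_n).
\]
We put $\dist(I,J)=\max_i|e_i(I)-e_i(J)|$, where equal infinite entries contribute $0$. We call $I$ \textbf{$\epsilon$-long} if each $I_i$ has length greater than $\epsilon$.
\end{definition}

For rectangles, write $J\unlhd I$ if for each $i$ every element of $I_i$ is at least some element of $J_i$, and every element of $J_i$ is at most some element of $I_i$. This implies $e(J)\le e(I)$. The following facts are standard; compare \cite[Section 4.1]{bjerkevik}.

\begin{lemma}\label{morphisms}
Let $I$, $J$ and $K$ be rectangles.
\begin{itemize}
\item[(a)] A morphism $\chi\colon\I^I\to\I^J$ acts by the same scalar at all points of $I\cap J$. If $\chi\ne0$, then $J\unlhd I$.
\item[(b)] If $J\unlhd I$, then multiplication by any scalar on $I\cap J$ defines a morphism $\I^I\to\I^J$.
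\item[(c)] If $K\unlhd J\unlhd I$, then $I\cap K\subset J$.
\end{itemize}
Parts (a) and (b) also hold for nonempty upsets $I$ and $J$, with $I\subset J$ in place of $J\unlhd I$.
\end{lemma}

\begin{proof}
Any two points of $I\cap J$ have an upper bound in $I\cap J$, so naturality gives the first claim. Let $p\in I\cap J$. If $J\unlhd I$ fails, then by changing one coordinate of $p$ we find either a point $p'\le p$ in $I\setminus J$ or a point $p'\ge p$ in $J\setminus I$. In both cases naturality forces $\chi_p=0$. For (b), naturality only needs checking for $p\le p'$ with $p\in I$ and $p'\in J$, and then both points lie in $I\cap J$. For (c), the $i$th coordinate of a point of $I\cap K$ lies between two elements of $J_i$. The argument for upsets is the same, using that every point of $I\setminus J$ lies below a point of $I\cap J$.
\end{proof}

\section{Stability with smaller constants}

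In this section we prove the following, with the convention $0^0=1$.

\begin{theorem}\label{partial}
Let $\delta>0$, let $M$ and $N$ be $\delta$-interleaved rectangle decomposable $\R^n$-modules, and let $1\le c\le 2n-1$ be an integer. Let $A\subset B(M)$ be a finite set of $2c\delta$-long rectangles. Then there are a subset $A'\subset A$ with
\[
|A'|\ge\left(\frac{c-1}{c+1}\right)^{2n-1-c}|A|
\]
and an injection $\sigma\colon A'\to B(N)$ such that $\dist(I,\sigma(I))\le c\delta$ for all $I\in A'$.
\end{theorem}

The proof in \cite{bjerkevik} orders the rectangles by the sum of all $2n$ endpoints. We use only $c+1$ endpoints in the sum, and we control the others by discarding the rectangles that come close to a grid.

Rescale so that $\delta=1$, and fix an interleaving $(f,g)$. Let $w(I,J)$ be the scalar of the component $\I^I\to\I^J(1)$ of $f$, and $w(J,I)$ that of the component $\I^J\to\I^I(1)$ of $g$. The scalar of a zero morphism is taken to be $0$. The \emph{type} of a rectangle is the set of indices $i$ for which $e_i$ is infinite. Rectangles at finite distance have the same type, so injections constructed for different types have disjoint images. We may therefore assume that all of $A$ has one type. Let $v(I)\in\R^{2n}$ be $e(I)$ with its infinite entries replaced by $0$.

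Partition $\{1,\dots,2n\}$ into sets $P$ and $W$ with $|P|=c+1$. Given $t\in[0,c+1)^W$, let $A'$ consist of those $I\in A$ for which there are integers $\kappa_i(I)$ with
\[
v_i(I)\in t_i+(c+1)\kappa_i(I)+[0,c-1)\qquad\text{for all }i\in W.
\]
For uniformly random $t$, each $I$ belongs to $A'$ with probability $((c-1)/(c+1))^{|W|}$. Fix $t$ such that $A'$ has the size claimed in the theorem. Put
\[
\kappa(I)=\sum_{i\in W}\kappa_i(I),\qquad \alpha(I)=\sum_{i\in P}v_i(I),
\]
and write $I\preceq I'$ if $(\kappa(I),\alpha(I))\le(\kappa(I'),\alpha(I'))$ lexicographically. This is a total preorder on $A'$.

\begin{lemma}\label{close}
Let $I\preceq I'$ be in $A'$, and let $J\in B(N)$ satisfy $w(I,J)w(J,I')\ne0$. Then $J$ is within distance $c$ of $I$ or of $I'$, and $I\cap I'(2)\ne\varnothing$.
\end{lemma}

\begin{proof}
Lemma \ref{morphisms} gives $e(I')-1\le e(J)\le e(I)+1$. Thus $J$ has the same type as $I$ and $I'$, and
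\begin{equation}\label{sandwich}
v(I')-1\le v(J)\le v(I)+1 .
\end{equation}
If $\kappa_i(I')>\kappa_i(I)$ for some $i\in W$, then $v_i(I')-v_i(I)>2$, contradicting (\ref{sandwich}). Since $\kappa(I)\le\kappa(I')$, we must have $\kappa_i(I)=\kappa_i(I')$ for all $i\in W$. Hence
\begin{equation}\label{cell}
\alpha(I)\le\alpha(I')\qquad\text{and}\qquad |v_i(I)-v_i(I')|<c-1\quad\text{for }i\in W.
\end{equation}
By (\ref{sandwich}) and (\ref{cell}), $v_i(J)$ is within $c$ of both $v_i(I)$ and $v_i(I')$ for $i\in W$. If $\alpha(J)\ge\alpha(I)$, then the $c+1$ numbers $v_i(J)-v_i(I)$ with $i\in P$ are at most $1$ and have nonnegative sum. Each is then at least $-c$, so $\dist(I,J)\le c$. Otherwise $\alpha(J)\le\alpha(I')$, and the same reasoning applied to $v_i(I')-v_i(J)$ gives $\dist(I',J)\le c$.

For the second claim, fix $i\le n$, and let $l<u$ and $l'<u'$ be the endpoints of $I_i$ and $I'_i$. We have $l'-2\le l<u$, so it suffices to show $l<u'-2$. Suppose that $u'-2\le l$. As $I$ and $I'$ have the same type, all four endpoints are then finite. As both rectangles are $2c$-long,
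\[
u'-u\le l+2-u<2-2c,\qquad l'-l\le l'-u'+2<2-2c .
\]
Since $2-2c\le 1-c$, (\ref{cell}) shows that $i$ and $n+i$ both belong to $P$. Each of the other $c-1$ indices in $P$ contributes at most $2$ to $\alpha(I')-\alpha(I)$. Therefore $\alpha(I')-\alpha(I)<2(2-2c)+2(c-1)\le0$, contradicting (\ref{cell}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Take any subset of $A'$ and list it as $I^1\preceq\dots\preceq I^r$. Let $\mu$ be the set of $J\in B(N)$ within distance $c$ of some $I^i$. Choose $p^i$ with $p^i\pm c$ in the interior of $I^i$. Every $J\in\mu$ contains one of the points $p^i$, so $\mu$ is finite. We claim that for $i\le j$,
\begin{equation}\label{triangular}
\sum_{J\in\mu}w(I^i,J)\,w(J,I^j)=\begin{cases}1&\text{if }i=j,\\0&\text{if }i<j.\end{cases}
\end{equation}
If $I^i\cap I^j(2)$ is empty, then $i<j$ because $I^i$ is $2$-long, and every term vanishes by Lemma \ref{close}. Otherwise choose $p$ in this intersection. Each $J\in B(N)$ with $w(I^i,J)w(J,I^j)\ne0$ lies in $\mu$ by Lemma \ref{close}, and contains $p+1$ by Lemma \ref{morphisms}(c). So the left side of (\ref{triangular}) is the entry from $I^i$ to $I^j$ of $g_{p+1}f_p=\phi_M(p,p+2)$, which proves the claim.

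By (\ref{triangular}), an invertible triangular $r\times r$ matrix factors through $k^\mu$. Thus $|\mu|\ge r$, and Hall's theorem \cite{hall} provides $\sigma$.
\end{proof}

\section{Counterexamples to stability with a universal constant}

We now turn to lower bounds. All of them come from one family of matrices.

\begin{theorem}\label{main}
For every $n\ge2$ there are $1$-interleaved $\R^n$-modules $M$ and $N$, whose barcodes are finite and consist of bounded rectangles, such that $d_B(M,N)\ge\lfloor n/(4\ln n)\rfloor$.
\end{theorem}

\begin{theorem}\label{free}
For every $n\ge2$ there are $1$-interleaved free $\R^n$-modules $M$ and $N$ with finite barcodes such that $d_B(M,N)\ge\lfloor n/(8\ln n)\rfloor$.
\end{theorem}

\begin{theorem}\label{staircase}
For every integer $c\ge1$ there are $1$-interleaved $\R^2$-modules $M$ and $N$, whose barcodes are finite and consist of staircases, such that $d_B(M,N)\ge c+1$.
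\end{theorem}

We first state the lemma that supplies the matrices and deduce the theorems from it. The lemma is proved in Section \ref{construction}.

\subsection{From matrices to modules}

\begin{definition}
A \textbf{configuration} in $\Z^d$ is a finite set $X$ with a map $\pos\colon X\to\Z^d$, not necessarily injective. Distances between elements of configurations are $\ell^\infty$-distances between their positions. Let $k^X$ be the vector space with basis $X$. A linear map $F\colon k^X\to k^Y$ \textbf{has shift $s$} if $\pos(y)\le\pos(x)+s$ whenever $y$ occurs in $F(x)$ with nonzero coefficient.
\end{definition}

The condition is one-sided: a map of shift $s$ may lower coordinates by any amount. Linear combinations of maps of shift $s$ have shift $s$, and shifts add under composition. If positions in a product of configurations are defined by concatenation, then a tensor product of maps of shift $s$ has shift $s$.

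For integers $m,c\ge1$, put
\[
q=2c+2,\qquad \lambda(m,c)=\left\lceil\frac c2\right\rceil(m+1)\left(1-\frac1q\right)^m .
\]

\begin{lemma}\label{key}
There are configurations $X$ and $Y$ in $\{0,\dots,q\}^{2m+1}$ with $|X|=|Y|\le q^{m+1}$, mutually inverse maps $F\colon k^X\to k^Y$ and $G\colon k^Y\to k^X$ of shift $1$, and a nonempty set $S\subset X$, such that at most $\lambda(m,c)|S|$ elements of $Y$ are within distance $c$ of an element of $S$.
\end{lemma}

To obtain modules, we assign an interval $R(v)$ to each position $v$ in one of three ways, padding $v$ with zeros where necessary:
\begin{itemize}
\item[(i)] the rectangle $\prod_{i=1}^n[v_i,4q+v_{n+i})\subset\R^n$, where $n=m+1$;
\item[(ii)] the free interval $\langle v\rangle\subset\R^n$, where $n\ge2m+1$;
\item[(iii)] the staircase $\bigcup_{i=1}^{2m+1}\langle(v_i+4qi,\,v_i-4qi)\rangle\subset\R^2$.
\end{itemize}
The third is the kind of encoding used in \cite{nphard,stabilizing}. Let
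\[
M=\bigoplus_{x\in X}\I^{R(\pos x)},\qquad N=\bigoplus_{y\in Y}\I^{R(\pos y)}.
\]

\begin{lemma}\label{realize}
In each of the three cases, $M$ and $N$ are $1$-interleaved. If $\lambda(m,c)<1$, then $d_B(M,N)\ge c+1$.
\end{lemma}

\begin{proof}
Let $v,v'$ be positions and $0\le\epsilon\le q$. We claim that there is a nonzero morphism $\I^{R(v)}\to\I^{R(v')}(\epsilon)$ if and only if $v'\le v+\epsilon$. In cases (i) and (ii) this follows from Lemma \ref{morphisms}, since the intervals $R(v)$ and $R(v')(\epsilon)$ intersect. In case (iii) a nonzero morphism exists exactly when $R(v)\subset R(v')(\epsilon)$. The $i$th corner of $R(v)$ lies above the $j$th corner of $R(v')(\epsilon)$ if and only if
\[
4q|i-j|\le v_i-v'_j+\epsilon .
\]
The right side is at most $2q$, so this means that $i=j$ and $v'_i\le v_i+\epsilon$. The claim follows.

As $F$ and $G$ have shift $1$, their entries define morphisms $f\colon M\to N(1)$ and $g\colon N\to M(1)$. There is a point $z$ such that $z$ and $z+q$ belong to all the intervals: take $z=(q,\dots,q)$ in case (i), and any sufficiently large point in the other cases. Then $z+1$ and $z+2$ also belong to all the intervals, and
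\[
g_{z+1}f_z=GF=1,\qquad f_{z+1}g_z=FG=1 .
\]
By Lemma \ref{morphisms}(a), a morphism $M\to M(2)$ or $N\to N(2)$ is determined by its value at $z$. So $(f,g)$ is a $1$-interleaving.

Now suppose that there is an $\epsilon$-matching with $\epsilon<c+1=q/2$. Every interval contains $z$ and $z+2\epsilon$. Hence every interval is matched, and the interleaving morphisms of each matched pair are nonzero. By the claim, matched elements of $X$ and $Y$ are within distance $\epsilon$, and therefore within distance $c$, since positions are integral. So at least $|S|$ elements of $Y$ are within distance $c$ of $S$, which forces $\lambda(m,c)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{free} and \ref{staircase}]
For the first two theorems, let $C$ be the claimed lower bound. If $C\le1$, a large cube or a free interval, compared with its shift by $1$, will do. Otherwise put $c=C-1$, so that $q=2C$ and $\lceil c/2\rceil\le C/2$. Take $m=n-1$ for Theorem \ref{main} and $m=\lfloor(n-1)/2\rfloor$ for Theorem \ref{free}. In both cases $m+1\le n$ and
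\[
\frac mq\ge2\ln n-\frac1{2C}\ge2\ln n-\frac14 .
\]
Therefore
\[
\lambda(m,c)\le\frac C2\,n\,e^{-m/q}\le\frac{e^{1/4}C}{2n}<1,
\]
and Lemma \ref{realize} applies, in case (i) or (ii) respectively.

For Theorem \ref{staircase}, take $m=\lceil4q\ln q\rceil$. Since $q\ge4$, we have $m+1\le q^3$, and so
\begin{equation}\label{largem}
\lambda(m,c)<q\cdot q^3\cdot q^{-4}=1 .
\end{equation}
Now use case (iii).
\end{proof}

\begin{example}
We have $\lambda(32,3)=66\,(7/8)^{32}<0.93$. Thus the ratio $d_B/d_I$ is at least $4$ for some rectangle decomposable $\R^{33}$-modules.
\end{example}

The same modules show that Theorem \ref{partial} has the right exponent. Let $\theta(n,c)$ be the largest number that can replace $((c-1)/(c+1))^{2n-1-c}$ in that theorem.

\begin{theorem}\label{tradeoff}
If $n\ge2$ and $2\le c\le n/(12\ln n)$, then $e^{-8n/c}\le\theta(n,c)\le e^{-n/(6c)}$.
\end{theorem}

\begin{proof}
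The lower bound follows from Theorem \ref{partial} and $\ln\frac{c+1}{c-1}\le\frac2{c-1}\le\frac4c$. For the upper bound, use the modules of case (i), and let $A$ be the set of rectangles indexed by $S$. These are $2c$-long, and $\dist(R(v),R(v'))=\|v-v'\|_\infty$. So $\theta(n,c)\le\lambda(n-1,c)$. Since $q\le3c$ and $\lceil c/2\rceil\le2c/3$,
\[
\lambda(n-1,c)\le\frac{2c}3\,n\,e^{1/6}e^{-n/(3c)}\le n^2e^{-n/(3c)}\le e^{-n/(6c)} .\qedhere
\]
\end{proof}

\subsection{Construction of the matrices}\label{construction}

The proof of Lemma \ref{key} has three steps. In the plane, we factor a unipotent matrix through a configuration with one point far from the diagonal. We then take a tensor power and restrict it to a large set $S$ on which it becomes the identity. This makes $k^S$ a retract of a space in which very few basis vectors are close to $S$. Finally, we use one more coordinate to turn the retraction into an isomorphism.

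\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step 1.} Define configurations $U=\{u_0,\dots,u_{q-1}\}$ and $V=\{v_0,\dots,v_{q-1}\}$ in $\Z^2$ by
\[
\pos(u_j)=(j,j)\quad(0\le j\le q-1),\qquad \pos(v_j)=(j,j)\quad(0\le j\le q-2),\qquad \pos(v_{q-1})=(q-1,0).
\]
Define $a\colon k^U\to k^V$ and $b\colon k^V\to k^U$ by
\begin{align*}
a(u_j)&=v_j\quad(j\le q-2), & a(u_{q-1})&=v_{q-1}-(v_0+\dots+v_{q-2}),\\
b(v_j)&=u_j-u_{j+1}\quad(j\le q-2), & b(v_{q-1})&=u_0 .
\end{align*}
Then $a$ has shift $0$ and $b$ has shift $1$. The sum $b(v_0)+\dots+b(v_{q-2})$ telescopes to $u_0-u_{q-1}$, so\footnote{If the term through $v_{q-1}$ is omitted, $ba$ becomes the identity minus a cyclic shift, which has rank $q-1$. This is the link with the rank argument of \cite{sperner,blokhuis}.}
\begin{equation}\label{unipotent}
ba(u_j)=u_j-u_{j+1}\quad(j\le q-2),\qquad ba(u_{q-1})=u_{q-1}.
\end{equation}
The element $v_{q-1}$ is at distance at least $(q-1)/2>c$ from every element of $U$.

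\medskip
\emph{Step 2.} Consider the product configurations $U^m$ and $V^m$ in $\Z^{2m}$. The \emph{height} of $s=(u_{j_1},\dots,u_{j_m})$ is $h(s)=j_1+\dots+j_m$. By (\ref{unipotent}), the vector $(ba)^{\otimes m}(s)-s$ is a linear combination of elements with heights in $\{h(s)+1,\dots,h(s)+m\}$. None of these heights is congruent to $h(s)$ modulo $m+1$.

Choose a residue class modulo $m+1$ for which the set $S\subset U^m$ of elements with height in that class satisfies
\begin{equation}\label{sizeS}
|S|\ge\frac{q^m}{m+1}.
\end{equation}
Let $\hat a\colon k^S\to k^{V^m}$ be the restriction of $a^{\otimes m}$. Let $\hat b\colon k^{V^m}\to k^S$ be $b^{\otimes m}$ followed by the coordinate projection onto $k^S$. The observation about heights gives
\[
\hat b\hat a=1 .
\]
Hence $\Pi=\hat a\hat b$ is an idempotent on $k^{V^m}$ with $\Pi\hat a=\hat a$ and $\hat b\Pi=\hat b$. As $\hat a$ has shift $0$ and $\hat b$ has shift $1$, the four maps $\hat a$, $\hat b$, $\Pi$ and $1-\Pi$ all have shift $1$.

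An element of $V^m$ within distance $c$ of $S$ has no entry equal to $v_{q-1}$. There are therefore at most $(q-1)^m$ such elements.

\medskip
\emph{Step 3.} Let $L=\lceil c/2\rceil$. Take disjoint layers $Z_0,\dots,Z_{2L+1}$, where $Z_0$ and $Z_{2L+1}$ are copies of $S$ and the others are copies of $V^m$. Append the coordinate $j$ to the position of each element of $Z_j$. Set
\[
X=Z_0\sqcup Z_2\sqcup\dots\sqcup Z_{2L},\qquad Y=Z_1\sqcup Z_3\sqcup\dots\sqcup Z_{2L+1},
\]
and identify $S$ with $Z_0$. All positions lie in $\{0,\dots,q\}^{2m+1}$, and $|X|=|Y|=|S|+Lq^m\le q^{m+1}$.

In each inner layer, we pass the image of $\Pi$ to one neighbouring layer and the kernel of $\Pi$ to the other. Explicitly, $F$ sends $(x_0,x_2,\dots,x_{2L})$ to $(y_1,y_3,\dots,y_{2L+1})$, where
\begin{align*}
y_1&=\hat ax_0+(1-\Pi)x_2,\\
y_{2j+1}&=\Pi x_{2j}+(1-\Pi)x_{2j+2}\qquad(1\le j<L),\\
y_{2L+1}&=\hat bx_{2L}.
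\end{align*}
Using $\hat b\hat a=1$, $\Pi^2=\Pi$ and $(1-\Pi)\hat a=0=\hat b(1-\Pi)$, we recover
\begin{align*}
x_0&=\hat by_1,\\
x_{2j}&=(1-\Pi)y_{2j-1}+\Pi y_{2j+1}\qquad(1\le j<L),\\
x_{2L}&=(1-\Pi)y_{2L-1}+\hat ay_{2L+1}.
\end{align*}
These formulas define a map $G$ with $GF=1$, and $FG=1$ follows because $|X|=|Y|$. Every nonzero block of $F$ and $G$ joins consecutive layers and is one of the four maps from Step 2. So $F$ and $G$ have shift $1$.

Since $2L+1>c$, no element of $Z_{2L+1}$ is within distance $c$ of $Z_0$. Each of the other $L$ layers of $Y$ contains at most $(q-1)^m$ elements that are. By (\ref{sizeS}), the total is at most $L(q-1)^m\le\lambda(m,c)|S|$.
\end{proof}

\section{Relation to CI problems and the remaining gap}\label{final}

Constrained invertibility problems, or \emph{CI problems}, were introduced in \cite{complexity} and used in \cite{nphard} to prove that computing $d_I$ is NP-hard. A CI problem of size $r$ can be described as a directed bipartite graph on sets $X$ and $Y$ with $r$ elements each. A \emph{solution} is a pair of mutually inverse maps $k^X\to k^Y$ and $k^Y\to k^X$ whose nonzero entries occur only along edges. It is \emph{simple} if the maps are given by permutation matrices. For odd $c$, the \emph{$c$-weakening} has an edge from a vertex to a vertex on the other side whenever the original graph has a directed path of length at most $c$ from the first to the second.

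Conjecture 6.10 of \cite{stabilizing} asserts that there is an odd $c$ such that the $c$-weakening of every solvable CI problem has a simple solution. This fails over every field.

\begin{corollary}\label{CI}
For every odd $c\ge3$ there is a solvable CI problem of size $e^{O(c\log^2c)}$ whose $c$-weakening has no simple solution.
\end{corollary}

\begin{proof}
Apply Lemma \ref{key} with $m=\lceil4q\ln q\rceil$, and draw an edge for each nonzero entry of $F$ and of $G$. The resulting problem has the solution $(F,G)$ and size at most $q^{m+1}$. No coordinate increases by more than $1$ along an edge. So two vertices joined in both directions in the $c$-weakening are within distance $c$. A simple solution would therefore match $S$ with $|S|$ elements of $Y$ within distance $c$ of it, contrary to (\ref{largem}).
\end{proof}

It was observed in \cite[Section 6]{bjerkevik} that a universal constant for rectangle decomposable modules would give a polynomial time constant factor approximation of $d_I$ for staircase decomposable modules, and so would limit what CI problems can prove about hardness of approximation. Theorem \ref{staircase} shows that the bottleneck distance gives no such approximation. We do not prove that approximating $d_I$ within every constant factor is NP-hard.

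Finally, we have shown that $C_n=n^{1-o(1)}$, but the exact order remains open between $n/\log n$ and $n$. The logarithm arises because the saving $(1-1/q)^m$ has to outweigh two polynomial losses, the $m+1$ residue classes of Step 2 and the $L$ layers of Step 3. By Theorem \ref{tradeoff}, the saving cannot be improved beyond a constant in the exponent. Moreover, Theorem \ref{partial} shows that an example in which at most a fraction $1/n$ of some set of $2c\delta$-long rectangles can be matched within $c\delta$ must have $c\le8n/\ln n$. An example giving a linear lower bound, if there is one, would thus have to allow a constant fraction of every such set to be matched.

\end{document}
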